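\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\idim}{idim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\cograde}{cograde}
\DeclareMathOperator{\coker}{coker}
\newcommand{\kdual}{\mathrm{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
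\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}

\begin{document}

\title[Shifted modules for Auslander--Gorenstein algebras]
{Shifted tilting modules\\for Auslander--Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pressland and Sauter characterised minimal Auslander--Gorenstein algebras by
the coincidence of two families of tilting and cotilting modules, obtained by
shifting the regular module and its dual. By giving each indecomposable
summand its own shift, we extend this characterisation to all
Auslander--Gorenstein algebras, with no hypothesis on the dominant dimension.
We determine every coincidence between the enlarged families, over any
finite-dimensional algebra. We also show that an algebra is
Auslander--Gorenstein whenever some basic module, without self-extensions in
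an explicit finite range, is both a sum of cosyzygies of the indecomposable
projectives and a sum of syzygies of the indecomposable injectives. A special
case is the recent characterisation by the Auslander--Reiten bijection, due to
Kl\'asz, Kleinau, Marczinzik and Marquardt.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{PS}, Pressland and Sauter attached to a finite-dimensional algebra
$\Gamma$ a `shifted' tilting module $T_k$ and a `coshifted' cotilting module
$C^k$ for each $0\leq k\leq\domdim\Gamma$. Their main theorem
\cite[Thm.~3.2]{PS} states that, for non-selfinjective $\Gamma$ of dominant
dimension $d+1$, the two families meet if and only if
$\idim\Gamma\leq d+1$, that is, $\Gamma$ is minimal $d$-Auslander--Gorenstein
in the sense of \cite{IS}, and that in this case the families agree. In this
paper we prove such a theorem for all Auslander--Gorenstein algebras
(Definition~\ref{AG}). This much larger class includes the incidence algebras
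of distributive lattices and the blocks of category $\mathcal{O}$; see
\cite{KM} for a survey.

More precisely, let $P_1,\dots,P_n$ be the indecomposable projective
$\Gamma$-modules, with tops $S_i$, and let $I_i$ be the injective hull of
$S_i$. The module $T_k$ is obtained by moving every non-injective $P_i$ through
the same number of steps. We instead move $P_i$ through $p_i$ steps, for a
vector $p\in\N^n$. This produces a silting complex $T(p)$, which is a tilting
module exactly when $p_i\leq\cograde S_i$ for all $i$; we then call it a
\emph{shifted module}. Dually, there are \emph{coshifted modules} $C(q)$. We
say that $T(p)$ is \emph{admissible} if
\[p_l<p_i\quad\Longrightarrow\quad\idim P_l-p_l\leq\idim P_i-p_i,\]
and define admissibility of $C(q)$ dually. All of the modules $T_k$ and $C^k$
are admissible, and for a minimal Auslander--Gorenstein algebra there are no
other admissible ones.

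The theorem of \cite{PS} builds on work of Crawley-Boevey and Sauter
\cite{CBS}, and the case $d=1$ was found independently by Nguyen, Reiten,
Todorov and Zhu \cite{NRTZ}. Adachi and Tsukamoto \cite{AT} and Cruz and
Psaroudakis \cite{CP} have extended it by replacing the projective-injectives
with another self-orthogonal module. They keep a single shift parameter and
describe different classes of algebras; their theorems and ours do not contain
one another. For Auslander--Gorenstein algebras, Iyama and Zhang \cite{IZ}
constructed analogues of the $T_k$, and Chan, Iyama and Marczinzik \cite{CIM}
extended the correspondence of \cite{IS} to the `dominant' subclass. Most
recently, Kl\'asz, Kleinau, Marczinzik and Marquardt \cite{KKMM} proved that
$\Gamma$ is Auslander--Gorenstein if and only if
$I\mapsto\Omega^{\pdim I}I$ is a well-defined bijection from indecomposable
injectives to indecomposable projectives.

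The paper is organised as follows. Section~\ref{s:shifted} constructs the
complexes $T(p)$ and $C(q)$, and Section~\ref{s:coincidences} compares them.
In Section~\ref{s:AG} we reach our main result.

\begin{introthm}[Theorem~\ref{main}]
\label{intro1}
For any basic finite-dimensional algebra $\Gamma$, the following are
equivalent:
\begin{itemize}
\item[(i)]$\Gamma$ is Auslander--Gorenstein,
\item[(ii)]the admissible shifted modules are exactly the admissible coshifted
modules, and
\item[(iii)]some admissible shifted module is a coshifted module.
\end{itemize}
\end{introthm}

The theorem of Pressland and Sauter is the case in which the non-injective
$P_i$ all have the same shift, as do the non-projective $I_j$
(Remark~\ref{recover}). Admissibility cannot be omitted from (iii), but we can
also describe the coincidences that occur without it. For $\Gamma$ Gorenstein,
with derived Nakayama functor $\nu$, put
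\begin{equation}
\label{ab}
a_{ij}=\sup\{t:\Ext^t(I_j,P_i)\neq0\},\qquad
b_{ij}=\inf\{t:\Ext^t(\nu S_j,S_i)\neq0\},
\end{equation}
where $\sup\varnothing=-\infty$ and $\inf\varnothing=\infty$.

\begin{introthm}[Theorems~\ref{criterion} and \ref{classification},
Corollary~\ref{lattice}]
We have $T(p)\cong C(q)$ if and only if $\Gamma$ is Gorenstein and
$a_{ij}\leq p_i+q_j\leq b_{ij}$ for all $i$ and $j$. The modules that are both
shifted and coshifted, if there are any, form a finite distributive lattice.
When $\Gamma$ is Auslander--Gorenstein, the upper bounds may be replaced by the
equations $p_i+q_{\sigma(i)}=\idim P_i$, where $\sigma$ is given by the
Auslander--Reiten bijection.
\end{introthm}

In Section~\ref{s:syzygies} we prove a second form of the implication
(iii)$\Rightarrow$(i). It involves only ordinary syzygies, and assumes neither
admissibility, nor the tilting property, nor the finiteness of any homological
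dimension.

\begin{introthm}[Theorem~\ref{syzygy-thm}]
\label{intro3}
The algebra $\Gamma$ is Auslander--Gorenstein if and only if there are
$p,q\in\N^n$ and a basic module
\[M\cong\bigoplus_{i=1}^n\Omega^{-p_i}P_i\cong\bigoplus_{j=1}^n\Omega^{q_j}I_j,\]
with all displayed summands non-zero, such that $\Ext^t(M,M)=0$ for
$0<t<\max p+\max q$. For any such $M$ we have $M\cong T(p)\cong C(q)$.
\end{introthm}

The case $M=\Gamma$ is the theorem of \cite{KKMM} quoted above, and the case
$M=T_k$ is the situation of \cite{PS}. Section~\ref{s:examples} contains
examples, the first of which shows that the hypotheses of
Theorems~\ref{intro1} and \ref{intro3} are needed.

We fix a basic finite-dimensional algebra $\Gamma$ over a field $\K$, with
$P_i$, $S_i$ and $I_i$ as above. Modules are finitely generated left modules,
$\kdual=\Hom_\K(-,\K)$, and $0\in\N$. Syzygies and cosyzygies are the kernels
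and cokernels in minimal resolutions, with $\Omega^0X=X$. We call $\Gamma$
\emph{Gorenstein} if $\idim\Gamma$ and $\pdim\kdual\Gamma$ are finite. Vectors
are ordered componentwise.

\section{Shifted modules and complexes}
\label{s:shifted}

In this section we construct the complexes $T(p)$ and $C(q)$, and decide when
they are modules. We work in the bounded derived category $\mcD$ of
$\Gamma$-modules, and write $\Ext^t(X,Y)=\Hom_\mcD(X,Y[t])$ for $t\in\Z$. An
object is \emph{built from} a collection of objects if it is a finite iterated
extension of members of this collection. A morphism of modules is
\emph{radical} if none of its components between indecomposable summands is
invertible, and a complex of projectives or of injectives is \emph{minimal} if
its differentials are radical.

Complexes of projectives are indexed homologically, so that $P[s]$ lies in
degree $s$. Every $X\in\mcD$ has a minimal projective resolution, and $P_l$
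occurs in its degree $s$ term if and only if $\Ext^s(X,S_l)\neq0$. For
$p,q\in\N^n$ we put
\begin{align*}
\mcU_p&=\{X\in\mcD:\Ext^t(X,S_l)=0\text{ for all $l$ and all }t<p_l\},\\
\mcV_q&=\{X\in\mcD:\Ext^t(S_j,X)=0\text{ for all $j$ and all }t<q_j\}.
\end{align*}
These classes are closed under extensions and direct summands. The perfect
complexes in $\mcU_p$ are those built from the objects $P_l[s]$ with
$s\geq p_l$. Dually, the bounded complexes of injectives in $\mcV_q$ are those
built from the objects $I_j[-s]$ with $s\geq q_j$.

Recall that a perfect complex $T$ is \emph{silting} if $\Ext^t(T,T)=0$ for all
$t>0$ and $T$ generates the perfect complexes as a thick subcategory. A module
is silting if and only if it is a tilting module, of any finite projective
dimension. Silting complexes are ordered by setting $T\geq T'$ if
$\Ext^t(T,T')=0$ for all $t>0$. We need the following fact
\cite[Prop.~2.23]{AI}. If $T$ is silting and $X$ is perfect with
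$\Ext^t(T,X)=0$ for all $t>0$, then there is a triangle
\begin{equation}
\label{AI-triangle}
T'\to X\to X'\to T'[1]
\end{equation}
with $T'\in\add T$ and $X'$ built from objects of $\add T[s]$ for $s\geq1$.

\begin{dfn}
Let $p\in\N^n$, and write $\mcP_s=\add\{P_l:p_l\leq s\}$. We define a complex
\[T(p)_i=(R_{p_i}\to R_{p_i-1}\to\dots\to R_0)\]
as follows. Put $R_{p_i+1}=0$ and $R_{p_i}=P_i$. For $s=p_i-1,\dots,0$ in
turn, the differential $R_{s+1}\to R_s$ is induced by a minimal left
$\mcP_s$-approximation of $\coker(R_{s+2}\to R_{s+1})$. We put
$T(p)=\bigoplus_iT(p)_i$.
\end{dfn}

The construction itself is not new. It is an iterated silting mutation in the
sense of Aihara and Iyama \cite{AI}, and follows the pattern of Chuang and
Rouquier's perverse equivalences; see \cite{Rou,CR}. We prove the properties
that we need.

\begin{lem}
\label{basic}
Let $p\in\N^n$.
\begin{itemize}
\item[(a)]The complexes $T(p)_i$ are minimal, indecomposable and pairwise
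non-isomorphic. There are triangles
\begin{equation}
\label{T-triangle}
Z_i\to T(p)_i\xrightarrow{\alpha_i}P_i[p_i]\to Z_i[1]
\end{equation}
with $\alpha_i\neq0$ and $Z_i$ built from objects $P_l[s]$ with
$p_l\leq s<p_i$.
\item[(b)]We have $T(p)\in\mcU_p$, and $\Ext^t(T(p),P_l)=0$ for $t>p_l$.
\item[(c)]An object $X\in\mcD$ lies in $\mcU_p$ if and only if
$\Ext^t(T(p),X)=0$ for all $t>0$. In particular, $T(p)$ is silting.
\item[(d)]A perfect complex $X$ lies in $\add T(p)$ if and only if
$X\in\mcU_p$ and $\Ext^t(X,P_l)=0$ for all $l$ and all $t>p_l$.
\end{itemize}
\end{lem}

\begin{proof}
Write $R=T(p)_i$, with differential $\partial$. By construction, for every
$s\in\Z$,
\begin{equation}
\label{extend}
\text{any $f\colon R_{s+1}\to P$ with $P\in\mcP_s$ and $f\partial=0$ factors
through $\partial\colon R_{s+1}\to R_s$.}
\end{equation}

(a) Suppose that $R=R'\oplus R''$ as complexes, with $R''\neq0$ and
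$R''_{p_i}=0$. If $s$ is maximal with $R''_s\neq0$, then
$\partial(R_{s+1})\subseteq R'_s$, contradicting left minimality. So $R$ is an
indecomposable complex. It is not contractible, since
$P_i\notin\mcP_{p_i-1}$, and so it is minimal. Hence it is indecomposable in
$\mcD$, and its isomorphism class determines its leftmost term $P_i$. The
triangle comes from the subcomplex $Z_i$ of terms of degree less than $p_i$,
and $\alpha_i\neq0$ by minimality.

(b) The first claim holds because $R_s\in\mcP_s$ for all $s$. The second is
\eqref{extend} for $s=t-1$.

(c) Let $X\in\mcU_p$ and $t>0$. As $T(p)$ is perfect, any morphism
$T(p)\to X[t]$ factors through a bounded subcomplex of the minimal projective
resolution of $X[t]$. This subcomplex is built from objects $P_l[s]$ with
$s>p_l$, so the morphism is zero by (b).

Now let $X\notin\mcU_p$. Its minimal projective resolution is bounded on the
right, so there is a least $t>0$ with $X[t]\in\mcU_p$. Let $Y$ be the minimal
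projective resolution of $X[t]$. Then $Y_s\in\mcP_s$ for all $s$, and by the
choice of $t$ some $P_i$ is a summand of $Y_{p_i}$. Using \eqref{extend} one
degree at a time, the inclusion $P_i\to Y_{p_i}$ extends to a chain map
$T(p)_i\to Y$. The components of a null-homotopic map between minimal
complexes are radical, so $\Ext^t(T(p),X)\neq0$.

Finally, induction on $p_i$ using \eqref{T-triangle} shows that each $P_i$ lies
in the thick subcategory generated by $T(p)$. So $T(p)$ is silting.

(d) The conditions are necessary by (b). If $X$ satisfies them, then
$\Ext^t(T(p),X)=0$ for $t>0$ by (c). Also $\Ext^t(X,T(p))=0$ for $t>0$, since
$T(p)$ is built from objects $P_l[s]$ with $s\geq p_l$. Thus the map $X\to X'$
in \eqref{AI-triangle} is zero, and $X\in\add T(p)$.
\end{proof}

For $q\in\N^n$, let $C(q)=\bigoplus_jC(q)_j$ be the $\K$-dual of the complex
$T(q)$ for $\Gamma^{\op}$. The $C(q)_j$ are pairwise non-isomorphic
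indecomposable minimal complexes of injectives, in cohomological degrees
$0,\dots,q_j$. They generate the bounded complexes of injectives as a thick
subcategory, and fit into triangles
\begin{equation}
\label{C-triangle}
I_j[-q_j]\xrightarrow{\beta_j}C(q)_j\to Z'_j\to I_j[1-q_j]
\end{equation}
with $\beta_j\neq0$ and $Z'_j$ built from objects $I_k[-s]$ with
$q_k\leq s<q_j$. The dual of Lemma~\ref{basic}(d) says that a bounded complex
of injectives $X$ lies in $\add C(q)$ if and only if $X\in\mcV_q$ and
$\Ext^t(I_j,X)=0$ for all $j$ and all $t>q_j$.

Recall that $\cograde S=\inf\{t:\Ext^t(\kdual\Gamma,S)\neq0\}$.

\begin{pro}
\label{existence}
The complex $T(p)$ is isomorphic to a module, necessarily a tilting module, if
and only if $p_l\leq\cograde S_l$ for all $l$. Moreover, $T(p)\geq T(p')$ if
and only if $p\leq p'$.
\end{pro}

\begin{proof}
The homology of $T(p)$ in degree $t$ is dual to $\Ext^t(T(p),\kdual\Gamma)$. So
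by Lemma~\ref{basic}(c), $T(p)$ is a module if and only if
$\kdual\Gamma\in\mcU_p$, which is the stated condition. Similarly,
$T(p)\geq T(p')$ if and only if $T(p')\in\mcU_p$. This is equivalent to
$p\leq p'$, because the lowest degree in which $P_l$ occurs in $T(p')$ is
$p'_l$.
\end{proof}

This may be compared with the classification of tilting classes over
commutative noetherian rings by Angeleri H\"ugel, Posp\'{\i}\v{s}il,
\v{S}\v{t}ov\'{\i}\v{c}ek and Trlifaj \cite{APST}, where the parameters are
likewise bounded by grade.

\begin{dfn}
When $T(p)$ is a module we call it a \emph{shifted module}, and when $C(q)$ is
a module we call it a \emph{coshifted module}. We say that $T(p)$ is
\emph{admissible} if $\idim P_l-p_l\leq\idim P_i-p_i$ whenever $p_l<p_i$.
Dually, $C(q)$ is \emph{admissible} if $\pdim I_k-q_k\leq\pdim I_j-q_j$
whenever $q_k<q_j$. Infinite dimensions are allowed in these inequalities.
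\end{dfn}

\begin{rem}
\label{special-cases}
Let $k\leq\domdim\Gamma$. Put $p_l=0$ if $P_l$ is injective, and $p_l=k$
otherwise. The first $k$ terms of the minimal projective resolution of
$\kdual\Gamma$ are injective, so $T(p)$ is a module. The approximations
defining it are then injective hulls, and so
$T(p)=\bigoplus_i\Omega^{-p_i}P_i$ is the module $T_k$ of \cite{PS}. It is
admissible, since a non-injective projective has injective dimension at least
$\domdim\Gamma$. Dually, $C^k$ is an admissible coshifted module.
\end{rem}

The bound on the global dimension of shifted algebras from
\cite[Prop.~2.13]{PS} extends to the admissible case, by essentially the same
argument.

\begin{pro}
If $T(p)$ is an admissible shifted module, then
$\gldim\End_\Gamma(T(p))^{\op}\leq\gldim\Gamma$.
\end{pro}

\begin{proof}
Assume that $\gldim\Gamma<\infty$. Then the endomorphism algebra of a tilting
module $T$ has global dimension at most $\pdim T+\idim T$
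\cite[Prop.~2.1]{GHPRU}. We have $\pdim T(p)=\max_lp_l$, and
$\idim T(p)\leq\max_l(\idim P_l-p_l)$ since $T(p)$ is built from objects
$P_l[s]$ with $s\geq p_l$. By admissibility some index $i$ attains both maxima,
so their sum is $\idim P_i\leq\gldim\Gamma$.
\end{proof}

\section{Coincidences between shifted and coshifted modules}
\label{s:coincidences}

We now determine all pairs $(p,q)$ with $T(p)\cong C(q)$. Since these two
complexes lie on opposite sides of degree $0$, any such isomorphism forces both
to be modules.

If $\Gamma$ is Gorenstein, then the perfect complexes are exactly the objects
of $\mcD$ isomorphic to bounded complexes of injectives, and
$\nu=\kdual\Gamma\otimes^{\mathbf{L}}_\Gamma-$ is an autoequivalence of $\mcD$;
see \cite{Hap}. The Nakayama formula $\Hom_\mcD(Y,\nu K)\cong
\kdual\Hom_\mcD(K,Y)$, for $K$ perfect, then gives
\begin{equation}
\label{serre}
\Hom_\mcD(X,K)\cong\Hom_\mcD(\nu X,\nu K)\cong\kdual\Hom_\mcD(K,\nu X)
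\end{equation}
for all $X\in\mcD$. Recall the numbers $a_{ij}$ and $b_{ij}$ from \eqref{ab}.
For Gorenstein $\Gamma$, the inequalities $a_{ij}\leq p_i+q_j$ hold for all $i$
and $j$ if and only if
\begin{equation}
\label{orth}
\Ext^t(V,U)=0\quad\text{for all $t>0$ and all perfect $V\in\mcV_q$,
$U\in\mcU_p$.}
\end{equation}
This is immediate from the way in which such $U$ and $V$ are built.

\begin{lem}
\label{half}
Let $\Gamma$ be Gorenstein. Then $T(p)\cong C(q)$ if and only if \eqref{orth}
holds and $T(p)\in\mcV_q$.
\end{lem}

\begin{proof}
Both complexes are sums of $n$ pairwise non-isomorphic indecomposables, so they
are isomorphic if and only if $T(p)\in\add C(q)$. By the dual of
Lemma~\ref{basic}(d), this means that $T(p)\in\mcV_q$ and that
$\Ext^t(I_j,T(p))=0$ for all $j$ and all $t>q_j$. The last condition is a
special case of \eqref{orth}. It also implies \eqref{orth}, because by
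Lemma~\ref{basic}(c) and \eqref{AI-triangle} every perfect $U\in\mcU_p$ is
built from objects of $\add T(p)[s]$ for $s\geq0$.
\end{proof}

\begin{thm}
\label{criterion}
Let $p,q\in\N^n$. Then $T(p)\cong C(q)$ if and only if $\Gamma$ is Gorenstein
and
\[a_{ij}\leq p_i+q_j\leq b_{ij}\quad\text{for all $i$ and $j$.}\]
\end{thm}

\begin{proof}
If $T(p)\cong C(q)$, then the thick subcategories generated by $\Gamma$ and by
$\kdual\Gamma$ agree, so $\Gamma$ is Gorenstein. Assuming this, by
Lemma~\ref{half} it remains to show that $T(p)\in\mcV_q$ is equivalent to the
upper bounds.

By \eqref{serre} we have
$\Ext^t(S_j,T(p))\cong\kdual\Ext^{-t}(T(p),\nu S_j)$. So $T(p)\in\mcV_q$ if and
only if $\Ext^u(T(p),\nu S_j[-q_j])=0$ for all $j$ and all $u>0$. By
Lemma~\ref{basic}(c), this says that $\nu S_j[-q_j]\in\mcU_p$ for all $j$. In
other words $\Ext^{t+q_j}(\nu S_j,S_i)=0$ whenever $t<p_i$, as required.
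\end{proof}

The next lemma shows that the lower bound is attained on matching summands.

\begin{lem}
\label{matching}
Suppose that $T(p)\cong C(q)$, and let $\tau$ be the permutation with
$T(p)_i\cong C(q)_{\tau(i)}$. Then $\Ext^{p_i+q_{\tau(i)}}(I_{\tau(i)},P_i)\neq0$.
In particular, $p_i+q_{\tau(i)}\leq\idim P_i<\infty$.
\end{lem}

\begin{proof}
Write $j=\tau(i)$ and identify $N=T(p)_i$ with $C(q)_j$. We claim that
$\alpha_i\beta_j\neq0$. If not, then by \eqref{T-triangle} we have
$\beta_j=u\gamma$, where $u\colon Z_i\to N$ is the map in that triangle and
$\gamma\colon I_j[-q_j]\to Z_i$. Since $\Ext^1(Z'_j,Z_i)=0$ by \eqref{orth},
the triangle \eqref{C-triangle} gives $v\colon N\to Z_i$ with
$\gamma=v\beta_j$. Now $uv\beta_j=\beta_j\neq0$, so $uv$ is not nilpotent. As
$N$ is indecomposable, $uv$ is invertible. But $\alpha_iuv=0$, contradicting
$\alpha_i\neq0$.
\end{proof}

\begin{cor}
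\label{lattice}
The set of $p\in\N^n$ for which $T(p)$ is a coshifted module is finite, and
closed under componentwise maxima and minima. So the modules that are both
shifted and coshifted, if there are any, form a finite distributive lattice
under the tilting order.
\end{cor}

\begin{proof}
Finiteness follows from Lemma~\ref{matching}. Suppose that $(p,q)$ and
$(p',q')$ satisfy the inequalities of Theorem~\ref{criterion}. The numbers
$\max(p_i,p'_i)+\min(q_j,q'_j)$ and $\min(p_i,p'_i)+\max(q_j,q'_j)$ both lie
between $p_i+q_j$ and $p'_i+q'_j$, so they satisfy the same inequalities. The
last claim follows from Proposition~\ref{existence}.
\end{proof}

\section{Shifting and coshifting for Auslander--Gorenstein algebras}
\label{s:AG}

In this section we prove the main theorem, after classifying the coincidences
for an Auslander--Gorenstein algebra. We write $h_i=\idim P_i$.

\begin{dfn}
\label{AG}
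The algebra $\Gamma$ is \emph{Auslander--Gorenstein} if it is Gorenstein and
its minimal injective resolution $0\to\Gamma\to J^0\to J^1\to\cdots$ satisfies
$\pdim J^t\leq t$ for all $t\geq0$.
\end{dfn}

By a theorem of Auslander \cite[Thm.~3.7]{FGR}, this condition holds for
$\Gamma$ if and only if it holds for $\Gamma^{\op}$. For $\Gamma^{\op}$, it
says that the degree $t$ term of the minimal projective resolution of
$\kdual\Gamma$ has injective dimension at most $t$. Thus a Gorenstein algebra
is Auslander--Gorenstein if and only if
\begin{equation}
\label{AG-cograde}
h_l\leq\cograde S_l\quad\text{for all $l$.}
\end{equation}
The following lemma restates the bijection of Auslander and Reiten
\cite[Prop.~5.4]{AR} in our language; for its last claim see also \cite{KMT}.

\begin{lem}
\label{AR-bijection}
Let $\Gamma$ be Auslander--Gorenstein. Then there is a permutation $\sigma$
with $T(h)_i\cong I_{\sigma(i)}$. We have $\pdim I_{\sigma(i)}=h_i$,
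$\Omega^{h_i}I_{\sigma(i)}\cong P_i$ and $\cograde S_i=h_i$.
\end{lem}

\begin{proof}
By \eqref{AG-cograde} and Proposition~\ref{existence}, $T(h)$ is a module. It
is built from objects $P_l[s]$ with $s\geq\idim P_l$, so $\Ext^1(X,T(h))=0$ for
every module $X$. Hence the $T(h)_i$ are the $n$ indecomposable injectives.
Since $T(h)_i$ is a minimal complex with leftmost term $P_i$ in degree $h_i$,
the remaining claims follow, using \eqref{AG-cograde} for the last.
\end{proof}

\begin{thm}
\label{classification}
Let $\Gamma$ be Auslander--Gorenstein, and $p,q\in\N^n$. Then $T(p)\cong C(q)$
if and only if
\[p_i+q_{\sigma(i)}=h_i\quad\text{and}\quad a_{ij}\leq p_i+q_j\quad\text{for
all $i$ and $j$.}\]
\end{thm}

\begin{proof}
Suppose that $T(p)\cong C(q)$. The inequalities hold by
Theorem~\ref{criterion}. Lemmas~\ref{basic}(a) and \ref{AR-bijection} give
$\Ext^{h_i}(I_{\sigma(i)},P_i)\neq0$, and so $h_i\leq p_i+q_{\sigma(i)}$. On
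the other hand, $p_i+q_{\tau(i)}\leq h_i$ by Lemma~\ref{matching}. Summing over
$i$ shows that all of these are equalities.

For the converse, \eqref{orth} holds, so by Lemma~\ref{half} it is enough to
show that $T(p)\in\mcV_q$. Let $\mcU$ and $\mcV$ be the classes of perfect
complexes in $\mcU_p$ and $\mcV_q$. Let $\mcE=\mcV*\mcU[1]$ be the class of
objects $X$ admitting a triangle
\[V\to X\to U[1]\to V[1]\]
with $V\in\mcV$ and $U\in\mcU$. By \eqref{orth}, every triangle
$U[1]\to X\to V\to U[2]$ splits, so $\mcU[1]*\mcV\subseteq\mcE$. Since $*$ is
associative, and $\mcU$ and $\mcV$ are closed under extensions, $\mcE$ is
closed under extensions.

We show by induction on $h_i$ that $P_i[s]\in\mcE$ for all $s\in\Z$. If
$s>p_i$, then $P_i[s]\in\mcU[1]$. If $s\leq p_i$, then
$s-h_i\leq-q_{\sigma(i)}$, so $I_{\sigma(i)}[s-h_i]\in\mcV$. The triangle
\eqref{T-triangle} for $T(h)_i\cong I_{\sigma(i)}$ shows that $P_i[s]$ is built
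from this object and shifts of projectives $P_l$ with $h_l<h_i$. This completes
the induction.

Thus $\mcE$ contains every perfect complex, and there is a triangle as above
with $X=T(p)$. The map $T(p)\to U[1]$ is zero by Lemma~\ref{basic}(c). So
$T(p)$ is a summand of $V$, and lies in $\mcV_q$.
\end{proof}

\begin{thm}
\label{main}
The following are equivalent:
\begin{itemize}
\item[(i)]$\Gamma$ is Auslander--Gorenstein,
\item[(ii)]the admissible shifted modules are exactly the admissible coshifted
modules, and
\item[(iii)]some admissible shifted module is a coshifted module.
\end{itemize}
If they hold and $T(p)$ is an admissible shifted module, then $T(p)\cong C(q)$
for $q_{\sigma(i)}=h_i-p_i$.
\end{thm}

\begin{proof}
Assume (i), and let $T(p)$ be an admissible shifted module. Then $p\leq h$ by
Proposition~\ref{existence} and Lemma~\ref{AR-bijection}, so we may define
$q\in\N^n$ by $q_{\sigma(i)}=h_i-p_i$. Since $\idim P_i=h_i$ and
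$\pdim I_{\sigma(j)}=h_j$, we have $a_{i,\sigma(j)}\leq\min(h_i,h_j)$. If
$p_j\leq p_i$, then $p_i+q_{\sigma(j)}\geq h_j$. If $p_i<p_j$, then
$q_{\sigma(i)}\leq q_{\sigma(j)}$ by admissibility, so
$p_i+q_{\sigma(j)}\geq h_i$. Hence $T(p)\cong C(q)$ by
Theorem~\ref{classification}. The admissibility condition for $C(q)$ says that
$q_{\sigma(j)}<q_{\sigma(i)}$ implies $p_j\leq p_i$, which is the
contrapositive of the condition for $T(p)$. Applying the same argument to
$\Gamma^{\op}$ completes the proof of (ii).

As $\Gamma=T(0)$ is admissible, (ii) implies (iii).

Now assume that $T(p)\cong C(q)$, with $T(p)$ admissible. Then $\Gamma$ is
Gorenstein by Theorem~\ref{criterion}, and we must prove \eqref{AG-cograde}.
With $\tau$ as in Lemma~\ref{matching}, write
\[N_i=T(p)_i\cong C(q)_{\tau(i)},\qquad r_i=q_{\tau(i)}=\idim N_i.\]

We first show that $h_i=p_i+r_i$. Put $t=h_i-p_i$, so that $t\geq r_i$ by
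Lemma~\ref{matching}. Choose a simple module $S$ with
$\Ext^{h_i}(S,P_i)\neq0$, and consider the exact sequence
\[\Ext^t(S,N_i)\to\Ext^{h_i}(S,P_i)\to\Ext^{t+1}(S,Z_i)\]
from \eqref{T-triangle}. The complex $Z_i$ is built from objects $P_l[s]$ with
$p_l\leq s<p_i$. For each of these, admissibility gives
$t+1+s>h_i-p_i+p_l\geq h_l$. So the last term vanishes, whence
$\Ext^t(S,N_i)\neq0$ and $t\leq r_i$. This proves the equality, and
admissibility now says that
\begin{equation}
\label{comonotone}
p_l<p_i\quad\Longrightarrow\quad r_l\leq r_i.
\end{equation}

Next fix $l$. We show by induction on $r_i$ that $\Ext^t(I_{\tau(i)},S_l)=0$
for all $t<h_l$. The triangle \eqref{C-triangle} gives an exact sequence
\[\Ext^{t-r_i}(N_i,S_l)\to\Ext^t(I_{\tau(i)},S_l)\to
\Ext^t(Z'_{\tau(i)}[r_i-1],S_l).\]
Here $Z'_{\tau(i)}[r_i-1]$ is built from objects $I_{\tau(k)}[s]$ with $s\geq0$
and $r_k<r_i$, so the last term vanishes by induction. If the first term is
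non-zero, then $P_l$ occurs in degree $t-r_i$ of the minimal complex $T(p)_i$.
This forces $t-r_i\geq p_l$, and either $l=i$ or $p_l<p_i$. In both cases
$r_l\leq r_i$, by \eqref{comonotone}, and so $t\geq p_l+r_l=h_l$, a
contradiction. Therefore $\cograde S_l\geq h_l$, as required.
\end{proof}

\begin{rem}
\label{recover}
Let $\Gamma$ be Auslander--Gorenstein, and let $0=d_0<d_1<\dots<d_m$ be the
values taken by the $h_i$. The admissible shifted modules are the $T(p)$ with
$p_i=f(h_i)$, where $f(0)=0$ and $0\leq f(d_s)-f(d_{s-1})\leq d_s-d_{s-1}$. So
there are $\prod_{s=1}^m(d_s-d_{s-1}+1)$ of them.

A non-selfinjective minimal $d$-Auslander--Gorenstein algebra has $m=1$ and
$d_1=d+1$. Its admissible shifted modules are thus $T_0,\dots,T_{d+1}$, and
Theorem~\ref{main} gives $T_k\cong C^{d+1-k}$. Conversely, suppose that
$T_k\cong C^{k'}$ for some algebra $\Gamma$. Then $\Gamma$ is
Auslander--Gorenstein by Remark~\ref{special-cases} and Theorem~\ref{main}. By
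Theorem~\ref{classification}, each non-projective $I_j$ has projective
dimension $k+k'$, so Definition~\ref{AG} gives
$\idim\Gamma\leq k+k'\leq\domdim\Gamma$. This recovers
\cite[Thm.~3.2]{PS}.
\end{rem}

\section{Syzygies and cosyzygies}
\label{s:syzygies}

The modules $T_k$ and $C^k$ are sums of ordinary cosyzygies and syzygies. In
this section we show that a coincidence between such sums forces $\Gamma$ to be
Auslander--Gorenstein, whatever the shifts. For $p,q\in\N^n$ we write
\[X_i=\Omega^{-p_i}P_i,\qquad Y_j=\Omega^{q_j}I_j,\qquad\bar p=\max_ip_i,
\qquad\bar q=\max_jq_j.\]

\begin{thm}
\label{syzygy-thm}
The algebra $\Gamma$ is Auslander--Gorenstein if and only if there are
$p,q\in\N^n$ and a basic module
\begin{equation}
\label{double}
M\cong\bigoplus_iX_i\cong\bigoplus_jY_j,
\end{equation}
with every $X_i$ and $Y_j$ non-zero, such that $\Ext^t(M,M)=0$ for
$0<t<\bar p+\bar q$. For any such $M$ we have $M\cong T(p)\cong C(q)$.
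\end{thm}

We will show in turn that $M$ is self-orthogonal, that it has finite projective
and injective dimension, and that it is tilting. The last two steps do not
follow from general principles. A counterexample to the Wakamatsu tilting
conjecture has been announced in \cite{OAI}, and Chang and Tang \cite{CT} have
constructed a self-orthogonal module of finite projective dimension, with as
many non-isomorphic indecomposable summands as its algebra has simple modules,
that is not tilting. We rely instead on the nilpotence of the radical of an
endomorphism algebra, a familiar device in this subject (compare
\cite[\S2]{IZ}).

We write $H^t=\Ext^t(M,-)$. Dimension shifting gives
\begin{equation}
\label{dim-shift}
H^t(P_i)\cong H^{t-p_i}(X_i)\quad\text{for }t>p_i.
\end{equation}
When $p_i\geq1$, there is an exact sequence
\begin{equation}
\label{last-step}
0\to\Omega^{1-p_i}P_i\to J_i\xrightarrow{\pi_i}X_i\to0
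\end{equation}
whose first map is an injective hull. The map $\pi_i$ is radical, since its
kernel is essential. Dually, when $q_j\geq1$, the inclusion of $Y_j$ into the
projective cover of $\Omega^{q_j-1}I_j$ is radical.

\begin{lem}
\label{self-orth}
If $M$ satisfies \eqref{double} and $H^t(M)=0$ for $0<t<\bar p+\bar q$, then
$H^t(M)=0$ for all $t>0$.
\end{lem}

\begin{proof}
If $\bar p=0$ or $\bar q=0$, then $M$ is projective or injective, so assume
that $\bar p,\bar q\geq1$. Suppose that $t>0$ is minimal with $H^t(M)\neq0$, so
that $t\geq\bar p+\bar q$. By \eqref{dim-shift}, we have $H^u(\Gamma)=0$ for
$\bar p<u<t$. Moreover $H^t(P_l)=0$ unless $p_l=0$, in which case
$P_l\in\add M$.

The radical of $\End_\Gamma(M)$ is nilpotent, so it annihilates some non-zero
element of $H^t(M)$. Taking a component, we find $0\neq\xi\in H^t(Y_j)$ that is
annihilated by every radical morphism $Y_j\to M$. As $Y_j$ is not injective, we
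have $q_j\geq1$. Let $Q_\bullet$ be the minimal projective resolution of $I_j$.
Each component $Y_j\to P_l$ of the radical map $Y_j\to Q_{q_j-1}$ annihilates
$\xi$, since either $P_l\in\add M$ or $H^t(P_l)=0$. It follows that
$H^{t-1}(\Omega^{q_j-1}I_j)\neq0$.

On the other hand, $H^{t-q_j}(I_j)=0$ since $t>q_j$. For $1\leq r<q_j$ and
$u=t-q_j+r$ we have $\bar p<u<t$, and hence an exact sequence
\[H^{u-1}(\Omega^{r-1}I_j)\to H^u(\Omega^rI_j)\to H^u(Q_{r-1})=0.\]
Induction on $r$ gives $H^{t-1}(\Omega^{q_j-1}I_j)=0$, a contradiction.
\end{proof}

\begin{lem}
\label{finite}
If $M$ satisfies \eqref{double} and is self-orthogonal, then $\pdim M$ and
$\idim M$ are finite.
\end{lem}

\begin{proof}
The hypotheses are self-dual, so we treat only $\pdim M$. Let
$\mcD_{\mathrm{sg}}$ be the Verdier quotient of $\mcD$ by the perfect
complexes, and write $\widehat H^t(X)=\Hom_{\mcD_{\mathrm{sg}}}(M,X[t])$. For a
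module $X$, the canonical maps $X\to\Omega^rX[r]$ are cofinal among the
morphisms out of $X$ with perfect cone. So
\[\widehat H^t(X)=\varinjlim_rH^{t+r}(\Omega^rX).\]
By \eqref{dim-shift} we have $H^u(\Gamma)=0$ for $u>\bar p$, so for $t>\bar p$
all maps in this system are isomorphisms. In particular
$\widehat H^t(M)\cong H^t(M)=0$ for $t>\bar p$.

Suppose that $\pdim M=\infty$. Then $\widehat H^0(M)\neq0$, and there is a
largest $t$ with $\widehat H^t(M)\neq0$. Since $I_j\cong Y_j[q_j]$ in
$\mcD_{\mathrm{sg}}$, we have $\widehat H^s(I_j)=0$ for $s>t$. For the same
reason $\widehat H^t(I_j)=0$ unless $q_j=0$, in which case $I_j\in\add M$.
Starting from $\widehat H^s(P_i)=0$, induction on $r$ along the injective
resolution of $P_i$ shows that $\widehat H^s(\Omega^{-r}P_i)=0$ for all $s>t$
and $r\geq0$.

If $p_i=0$, then $\widehat H^t(X_i)=0$. If $p_i\geq1$, then \eqref{last-step}
shows that the radical map $\pi_i$ induces a surjection
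$\widehat H^t(J_i)\to\widehat H^t(X_i)$, and only the summands of $J_i$ lying
in $\add M$ contribute to $\widehat H^t(J_i)$. Hence the
$\End_\Gamma(M)$-module $\widehat H^t(M)$ is equal to its product with the
radical. By nilpotence it is zero, a contradiction.
\end{proof}

The final lemma uses only one of the two decompositions in \eqref{double}.

\begin{lem}
\label{is-shifted}
Let $M=\bigoplus_iX_i$, with every $X_i$ non-zero. If $M$ is basic,
self-orthogonal and of finite projective dimension, then $M\cong T(p)$.
\end{lem}

\begin{proof}
By \eqref{dim-shift}, we have
\begin{equation}
\label{vanish}
H^t(P_l)=0\quad\text{for }t>p_l.
\end{equation}
It is enough to show that $M\in\mcU_p$. Indeed, then $M\in\add T(p)$ by
Lemma~\ref{basic}(d), and $M$ is basic with at least $n$ indecomposable
summands.

Let $Q_\bullet$ be the minimal projective resolution of $M$, which is finite.
Let $e$ be the maximum of $p_l-r$ over all pairs $(l,r)$ such that $P_l$ is a
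summand of $Q_r$, and suppose for a contradiction that $e>0$. Choose a pair
$(k,s)$ attaining this maximum with $s$ as large as possible, and put
$c=p_k=s+e$. Thus every summand $P_l$ of $Q_r$ satisfies
\begin{equation}
\label{bounds}
p_l\leq r+e,\qquad\text{and}\qquad p_l\leq r+e-1\ \text{ if }r>s.
\end{equation}

We regard the $H^t$ as functors to modules over $B=\End_\Gamma(M)^{\op}$. Let
$L$ be a simple quotient of the projective $B$-module $\Hom_\Gamma(M,X_k)$. For
$p_l\geq1$, the sequence \eqref{last-step} identifies $H^{p_l}(P_l)$ with the
cokernel of $\Hom_\Gamma(M,\pi_l)$. Since $\pi_l$ is radical, $H^{p_l}(P_l)$
has the same top as $\Hom_\Gamma(M,X_l)$, and this is also true for $p_l=0$. As
$M$ is basic, it follows that
\begin{equation}
\label{tops}
\dim_{\End_B(L)}\Hom_B(H^{p_l}(P_l),L)=
\begin{cases}1,&l=k,\\0,&l\neq k.\end{cases}
\end{equation}
Consider the contravariant functor $G=\Hom_B(H^c(-),L)$. We claim that the
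differential $Q_{s+1}\to Q_s$ induces an injection $G(Q_s)\to G(Q_{s+1})$.

First, $H^e(M)=0$ because $e>0$. By \eqref{vanish} and \eqref{bounds}, there
are exact sequences
\[H^{r+e-1}(\Omega^{r-1}M)\to H^{r+e}(\Omega^rM)\to H^{r+e}(Q_{r-1})=0\]
for $r\geq1$, and so $H^c(\Omega^sM)=0$ by induction. Hence
$H^c(\Omega^{s+1}M)\to H^c(Q_s)$ is surjective, and
$G(Q_s)\to G(\Omega^{s+1}M)$ is injective.

Second, put $W_r=H^{r+e-1}(\Omega^rM)$. For $r>s$ we have $H^{r+e}(Q_r)=0$, by
\eqref{vanish} and \eqref{bounds}, and so there is an exact sequence
\begin{equation}
\label{W}
H^{r+e-1}(Q_r)\to W_r\to W_{r+1}\to0.
\end{equation}
Its first term is a sum of modules $H^{p_l}(P_l)$ with $p_l=r+e-1$. If
$r\geq s+2$, then these have $p_l>p_k$, so they admit no non-zero map to $L$ by
\eqref{tops}. Since $W_r=0$ for large $r$, descending induction gives
$\Hom_B(W_{s+2},L)=0$. Now \eqref{W} for $r=s+1$ shows that
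$G(\Omega^{s+1}M)\to G(Q_{s+1})$ is injective. This proves the claim.

Finally, $G(Q_s)$ contains the non-zero summand $G(P_k)$. Consider a component
$f\colon P_l\to P_k$ of the differential $Q_{s+1}\to Q_s$. We have $p_l\leq c$
by \eqref{bounds}, so if $l\neq k$ then $G(P_l)=0$ by \eqref{vanish} and
\eqref{tops}. If $l=k$, then $f$ is nilpotent, as the resolution is minimal. So
$G(f)$ is a nilpotent endomorphism of a one-dimensional vector space over
$\End_B(L)$, and is again zero. Thus $G(P_k)$ lies in the kernel of
$G(Q_s)\to G(Q_{s+1})$, contradicting the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{syzygy-thm}]
If $\Gamma$ is Auslander--Gorenstein, then by Lemma~\ref{AR-bijection} we may
take $M=\Gamma$, with $p=0$ and $q_{\sigma(i)}=h_i$.

Conversely, let $M$ be as in the statement. By Lemmas~\ref{self-orth} and
\ref{finite}, it is self-orthogonal and has finite projective and injective
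dimension. So $M\cong T(p)\cong C(q)$ by Lemma~\ref{is-shifted} and its dual,
and $\Gamma$ is Gorenstein by Theorem~\ref{criterion}.

In particular, $M$ has exactly $n$ indecomposable summands. Hence there is a
permutation $\rho$ with $Y_j\cong T(p)_{\rho(j)}$, and putting
$q'_j=q_j+p_{\rho(j)}$ we obtain $\Omega^{q'_j}I_j\cong P_{\rho(j)}$. Thus
$\Gamma\cong\bigoplus_j\Omega^{q'_j}I_j$. This module is basic, self-orthogonal
and of finite injective dimension, so a second application of the dual of
Lemma~\ref{is-shifted} gives $T(0)=\Gamma\cong C(q')$. Since $T(0)$ is
admissible, $\Gamma$ is Auslander--Gorenstein by Theorem~\ref{main}.
\end{proof}

\begin{rem}
For $p=0$ the vanishing condition is automatic, and \eqref{double} says that
$I\mapsto\Omega^{\pdim I}I$ is a well-defined bijection from indecomposable
injectives to indecomposable projectives. That this forces $\Gamma$ to be
Auslander--Gorenstein was conjectured by Marczinzik and proved in
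\cite[Thm.~2.1]{KKMM}. Our argument does not use their result.
\end{rem}

\section{Examples}
\label{s:examples}

\begin{exa}
Let $\Gamma$ be the path algebra of $1\to2\leftarrow3$, with $P_2=S_2$,
$I_1=S_1$ and $I_3=S_3$. It has no non-zero projective-injective module, so it
is not Auslander--Gorenstein. There are exact sequences
\begin{gather*}
0\to P_1\to I_2\to I_3\to0,\qquad0\to P_3\to I_2\to I_1\to0,\\
0\to P_2\to P_1\oplus P_3\to I_2\to0,
\end{gather*}
from which we read off that
\[T(0,1,0)\cong P_1\oplus I_2\oplus P_3\cong C(1,0,1).\]
This shifted module is not admissible, since $h=(1,1,1)$. So admissibility
cannot be removed from Theorem~\ref{main}(iii). The same sequences give
\[M=S_1\oplus S_2\oplus S_3\cong\Omega^{-1}P_1\oplus P_2\oplus\Omega^{-1}P_3
\cong I_1\oplus\Omega I_2\oplus I_3.\]
Here $\bar p+\bar q=2$, and the only hypothesis of Theorem~\ref{syzygy-thm}
that fails is the vanishing of $\Ext^1(M,M)$. Thus the range of vanishing in
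that theorem cannot be shortened in general.
\end{exa}

\begin{exa}
Let $A$ be the path algebra of a quiver of type $\mathsf{A}_2$, with
indecomposable projective-injective $\Pi$, simple projective $P$ and simple
injective $I$. Then $\Gamma=A^{\otimes m}$ is the incidence algebra of the
lattice of subsets of $\{1,\dots,m\}$. For such a subset $U$, let $P_U$ be the
tensor product with $P$ in the positions of $U$ and $\Pi$ elsewhere, and define
$J_U$ in the same way using $I$. We have $\idim P_U=|U|$, and the degree $s$
term of the minimal projective resolution of $J_U$ is the sum of the $P_V$ with
$V\subseteq U$ and $|V|=s$. So $\Gamma$ is Auslander--Gorenstein, and $\sigma$
matches $P_U$ with $J_U$.

Since $\Ext^*_A(\Pi,P)=0=\Ext^*_A(I,\Pi)$, the K\"unneth formula gives
$\Ext^*_\Gamma(J_V,P_U)=0$ for $U\neq V$. By Theorem~\ref{classification},
every shifted module is therefore coshifted. There are
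\[\prod_{s=0}^m(s+1)^{\binom{m}{s}}\]
of these, of which $2^m$ are admissible. By contrast, $\domdim\Gamma=1$, and
for $m\geq2$ the families $\{T_0,T_1\}$ and $\{C^0,C^1\}$ of \cite{PS} are
disjoint. For $m=2$, the module
\[P_\varnothing\oplus\Omega^{-1}P_{\{1\}}\oplus\Omega^{-1}P_{\{2\}}\oplus
P_{\{1,2\}}\cong J_\varnothing\oplus J_{\{1\}}\oplus J_{\{2\}}\oplus
\Omega^2J_{\{1,2\}}\]
satisfies the hypotheses of Theorem~\ref{syzygy-thm}, although it is not
admissible.
\end{exa}

\begin{exa}
A shifted module over an Auslander--Gorenstein algebra need not be coshifted.
Let $\Gamma$ be the path algebra of a linearly oriented quiver of type
$\mathsf{A}_n$, for $n\geq2$, with projectives $P_1\supset\dots\supset P_n$.
Then $h=(0,1,\dots,1)$, so there are $2^{n-1}$ shifted modules. For $j\geq2$ we
have $I_{\sigma(j)}=P_1/P_j$, and $\Ext^1(I_{\sigma(j)},P_i)\neq0$ exactly when
$2\leq i\leq j$. By Theorem~\ref{classification}, a shifted module $T(p)$ is
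coshifted if and only if $p_2\geq\dots\geq p_n$. The lattice of
Corollary~\ref{lattice} is thus a chain with $n$ elements, whose two ends
$\Gamma$ and $\kdual\Gamma$ are the only admissible ones.
\end{exa}

\end{document}
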